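\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\times}
\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Zg}{\mathcal Z}
\newcommand{\sh}[1]{\subsection*{#1}}

\begin{document}

\title{Taut foliations and large surgeries along non--transverse links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion, in terms of a lamination and a single sutured
manifold, for all large surgeries along a link in a rational homology
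3--sphere to carry taut foliations. The criterion is met by every link
whose components cross a sublamination of a taut foliation, and do so
only positively, however the link is knotted in the complementary
regions. It is preserved by tying in string links and by taking
satellites with nonzero winding numbers. As an application, we obtain
taut foliations, and tight contact structures for both orientations,
on all large surgeries along a class of links in every Seifert fibered
rational homology sphere over $S^2$ which is not an $L$--space.
\end{abstract}

\maketitle

\section{Introduction}

A rational homology 3--sphere $Y$ is an \emph{$L$--space} if its
Ozsv\'ath--Szab\'o group $\widehat{HF}(Y)$ has the smallest possible
rank, namely $|H_1(Y;\Z)|$. By~\cite{OS}, together with~\cite{Bo, KR},
such a manifold has no taut foliation. (Foliations and laminations are
co--oriented throughout this paper.) Lisca and Stipsicz~\cite{LS}
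proved the converse for Seifert fibered spaces over $S^2$, and the
$L$--space conjecture~\cite{BGW, Ju} predicts the converse for every
irreducible rational homology sphere.

The conjecture has strong consequences for Dehn surgery. Let us say
that a property holds for \emph{all large surgeries} along a link
$L=K_1\cup\cdots\cup K_n$ if, for some constant $c$, it holds for every
surgery whose coefficients $r_i\in\Q$ satisfy
\[
|r_i|>c,\qquad i=1,\ldots,n.
\]
The signs of the $r_i$ are arbitrary, and the notion does not depend on
the choice of longitudes. It follows from~\cite{RR} that if $Y$ is not
an $L$--space, then neither is any sufficiently large surgery along any
knot in $Y$. Hence taut foliations ought to survive all large surgeries
with irreducible result.

Massoni~\cite{Ma} proved that they do when the link is \emph{transverse}
to a taut foliation; see also the recent work of Massoni and
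Zung~\cite{MZ}. Earlier results of this kind, for slopes near the
boundary slope of a Seifert surface, are due to Roberts~\cite{Ro} and
Li--Roberts~\cite{LR}. Transversality, however, is a severe constraint
on the isotopy class of a link. In this paper we replace it with a
condition on the signs of the intersections of the link with a
lamination, which leaves the link free in the complement of the
lamination.

Let $\La\subset Y$ be a nowhere dense lamination without closed leaves.
An oriented link $L\subset Y$ is \emph{positive} for $\La$ if each
component of $L$ meets $\La$, and at each point of $L\cap\La$ the link
crosses $\La$ transversely in the direction of the co--orientation.
After discarding products over noncompact surfaces, the complement of
$\La\cup L$ becomes a compact sutured manifold, the \emph{guts} of the
pair $(\La,L)$; the details are in Section~\ref{s:prelim}. We call the
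pair \emph{taut} if the guts can be chosen to be taut in the sense of
Gabai. In our first result $\La$ is not required to be essential in
$Y$.

\begin{thm}\label{t:main}
Let $L$ be a link in a rational homology 3--sphere $Y$, with exterior
different from $S^1\x D^2$ and $T^2\x[0,1]$. Suppose that $L$ is
positive for a lamination $\La$ as above, and that the pair $(\La,L)$
is taut. Then all large surgeries along $L$ carry taut foliations.
\end{thm}

When $\La$ comes from a taut foliation, the condition on the guts turns
out to be automatic. One can even allow an arbitrary connected summand.

\begin{thm}\label{t:sub}
Let $\F$ be a taut foliation on a rational homology 3--sphere $Y_0$,
and let $\La$ be a nowhere dense sublamination of $\F$.
\begin{enumerate}
\item If $L\subset Y_0$ is positive for $\La$, then all large surgeries
along $L$ carry taut foliations.
\item The same is true for every positive link $L\subset Y_0\# Y_1$
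with irreducible exterior, where $Y_1$ is any rational homology
3--sphere and the sum is formed away from $\La$.
\end{enumerate}
\end{thm}

By blowing up leaves one sees that transverse links satisfy the
hypothesis of~(1). Notice that in~(2) the manifold $Y_0\#Y_1$ has no
taut foliation if $Y_1\neq S^3$, and by~\cite{EH} it may have no tight
contact structure. Nevertheless, the approximation theorem
of~\cite{ET, Bo, KR} gives:

\begin{cor}\label{c:tight}
If $L$ is as in Theorem~\ref{t:main} or Theorem~\ref{t:sub}, then all
large surgeries along $L$ carry positive, tight contact structures with
each of their two orientations.\qed
\end{cor}

The class of links which belong to a taut pair is closed under two
operations that do not preserve transversality. Let $D$ be a disk in a
leaf of $\La$, with $\del D\cap L=\emptyset$, and thicken it to a thin
box $D\x[0,1]$ meeting $L$ in vertical arcs. To \emph{tie in a string
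link} means to replace these arcs with any disjoint arcs in the box
which have the same endpoints and run from bottom to top. By a
\emph{satellite with nonzero winding numbers} we mean the result of
replacing a component $K$ of $L$ with any link in a tubular
neighborhood of $K$, each component of which is homologous there to a
positive multiple of $K$.

\begin{thm}\label{t:ops}
Let $(\La,L)$ be a taut pair in a rational homology 3--sphere. Suppose
that $L'$ is obtained from $L$ by tying in a string link, or by taking
a satellite with nonzero winding numbers. Then there is a lamination
$\La'$ such that $(\La',L')$ is a taut pair.
\end{thm}

Combining this with the theorem of Lisca and Stipsicz we get the
following.

\begin{cor}\label{c:seifert}
Let $Y$ be a rational homology 3--sphere, Seifert fibered over $S^2$,
which is not an $L$--space. Let $L\subset Y$ be obtained from a union of
fibers by finitely many of the operations of Theorem~\ref{t:ops}. Then
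all large surgeries along $L$ carry taut foliations, and positive, tight
contact structures with both orientations.
\end{cor}

These results fall short of the full prediction. We do not prove that
taut foliations survive large surgeries along an arbitrary link: our
argument says nothing about links which are forced to cross the leaves
in both directions. Nor do we produce a foliation from Floer--theoretic
information alone.

Here is the idea behind Theorem~\ref{t:main}. Filling the guts of a
lamination by means of a sutured manifold hierarchy is a well--known
device of Gabai~\cite{Ga1, Ga2} (compare~\cite{DR}). In our situation it
gives a foliation on the exterior of $L$ with meridional boundary slope.
This is not enough, because the new leaves have holonomy around the
meridians, and an attracting closed leaf on the boundary keeps the slope
from moving under small perturbations. We start the hierarchy with a
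surface dual to a signed linking number with $L$. This forces all the
holonomy along each component of $L$ to point in one direction, which we
may prescribe. The contact approximations of Massoni and
Zung~\cite{MZ} then move the slope in that direction.

Section~\ref{s:prelim} fixes terminology and states the results we
quote. Theorems~\ref{t:main} and~\ref{t:sub} are proved in
Sections~\ref{s:main} and~\ref{s:sub}. In Section~\ref{s:ops} we deal
with Theorem~\ref{t:ops} and Corollary~\ref{c:seifert}, and we check that
our links are in general not transverse to any taut foliation.

\section{Preliminaries}\label{s:prelim}

\sh{Foliations}

A foliation is \emph{taut} if each leaf meets a closed transversal. We
construct topological foliations. By~\cite{Ca} and~\cite{CKR} a taut
topological foliation is isotopic to one with smooth leaves, a
continuous tangent plane field and a smooth closed transversal through
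every point. We always assume that the foliation $\F$ of
Theorem~\ref{t:sub} has this form. By Novikov's theorem, if a rational
homology sphere has a taut foliation then its fundamental group is
infinite, and the leaves lift to properly embedded planes in the
universal cover. Such a foliation has no closed leaf, since a closed
leaf would separate.

A foliation on an annulus $\de\x[0,1]$, where $\de$ is an oriented
circle, is a \emph{suspension} if it is tangent to the boundary and
transverse to the intervals. It is described by its holonomy, a
homeomorphism of $[0,1]$. We shall use the following standard fact.

\begin{lem}\label{l:bundle}
Let $B$ be an orientable surface without compact components. Given
suspensions on $\de\x[0,1]$ for finitely many boundary circles $\de$ of
$B$, there is a foliation on $B\x[0,1]$ extending them, tangent to
$B\x\{0,1\}$ and transverse to the intervals. Each of its leaves covers
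a component of $B$.
\end{lem}

\begin{proof}
Join the given circles to infinity by disjoint, properly embedded rays
$\rho$. Cut the product foliation along the strips $\rho\x[0,1]$ and
reglue using the prescribed holonomies.
\end{proof}

\sh{Sutured manifolds}

We follow the terminology of~\cite{Ga1}. In a sutured manifold $(E,\ga)$
the set $\ga$ will always be a nonempty union of annuli $\de\x[0,1]$,
with $\de\x\{0\}\subset R_-(\ga)$ and $\de\x\{1\}\subset R_+(\ga)$, and
$R(\ga)=R_+(\ga)\cup R_-(\ga)$ \emph{will have no closed components}.
Recall that $(E,\ga)$ is \emph{taut} if $E$ is irreducible and
$R_\pm(\ga)$ are incompressible and minimize the Thurston complexity
$\chi_-$ in their classes in $H_2(E,\ga)$.

Let us call a decomposing surface $T$ \emph{recurrent} if it has no
closed components and, for each component $V$ of $R(\ga)$, every
component of $T\cap V$ is crossed by a closed curve in $V$ which meets
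$T$ only positively. In this case one can go from any region of $V-T$ to
any other one crossing $T$ only positively, and also crossing it only
negatively.

\begin{thm}[Gabai]\label{t:gabai}
Let $(E,\ga)$ be a connected sutured manifold.
\begin{enumerate}
\item Suppose that $E$ has a foliation tangent to $R(\ga)$ and
transverse to $\ga$, each leaf of which meets a closed transversal or a
transverse arc with endpoints in $R(\ga)$. Then $(E,\ga)$ is
taut~\cite[Theorem~2.12]{Ga1}.
\item If some decomposition of $(E,\ga)$ is taut, then so is
$(E,\ga)$~\cite[Lemma~3.5]{Ga1}.
\item If $(E,\ga)$ is taut, then it can be reduced to a product by
finitely many decompositions along connected surfaces with nonempty
boundary, each meeting every component of $R$ in parallel, coherently
oriented, nonseparating circles or arcs~\cite[Theorem~4.2]{Ga1}.
\item If $(E,\ga)$ is taut and $0\neq y\in H^1(E;\Z)$, then $(E,\ga)$
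has a taut decomposition along a \emph{groomed} surface $T$ dual to
$y$. This means that $T$ meets each component $V$ of $R(\ga)$ either in
parallel, coherently oriented, nonseparating circles, or in arcs which
cross each component of $\del V$ with a constant
sign~\cite[Lemma~0.7]{Ga2}.\qed
\end{enumerate}
\end{thm}

The surfaces in~(3) are recurrent. So is a groomed surface without
closed components, as one sees in the case of arcs by looking at curves
parallel to $\del V$.

\sh{Guts}

Let $\La\subset Y$ be a nowhere dense lamination without closed leaves,
and let $L$ be positive for $\La$. A \emph{core} for $(\La,L)$ is a
compact sutured manifold $(C,\ga_C)\subset Y$, together with a vector
field $Z$ positively transverse to $\La$, such that:
\begin{itemize}
\item $C\cap\La=R(\ga_C)$, and $Z$ points out of $C$ along $R_+(\ga_C)$
and into $C$ along $R_-(\ga_C)$;
\item the metric completion of $Y-\La$ is the union of $C$ and a product
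$B\x[0,1]$, glued along $\ga_C=\del B\x[0,1]$, where $B$ is a surface
without compact components and the intervals are orbit segments of $Z$;
\item $L$ misses $\ga_C$, and outside $C$ it is tangent to $Z$.
\end{itemize}
Cores exist, possibly after doubling finitely many leaves. Indeed, choose
$Z$ tangent to $L$ near $\La$, and take a thin branched surface
neighborhood $N$ of $\La$ which is fibered by orbit segments and has
horizontal boundary in $\La$~\cite{GO}. The completed components of
$N-\La$ are products. Since $\La$ has no closed leaves, the compact ones
meet the vertical boundary of $N$, so they are finite in number. Their
union with the closure of $Y-N$ is a core.

The intersection $L\cap C$ consists of finitely many arcs, and by
positivity each of them runs from $R_-(\ga_C)$ to $R_+(\ga_C)$. Remove
from $C$ an open tubular neighborhood $\nu L$ of $L$, and declare the
annuli $C\cap\del\nu L$ to be additional sutures. We call these the
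\emph{meridional} sutures. The resulting sutured manifold $(E,\ga)$ is
the \emph{guts} of $(\La,L)$ determined by $C$. The pair is \emph{taut}
if $(E,\ga)$ is taut for some core.

\sh{Boundary slopes and contact structures}

Let $M$ be a compact, connected, oriented 3--manifold bounded by tori
$\del_1M,\ldots,\del_nM$, and different from $S^1\x D^2$ and
$T^2\x[0,1]$. Fix a basis $\mu_i,\lambda_i$ of $H_1(\del_iM)$, and assign
the slope $s$ to the direction $\mu_i+s\lambda_i$. Let $\Phi$ be a
smooth, nonsingular, nonwandering flow whose orbits near $\del_iM$ are
the circles parallel to $\lambda_i$ in a product collar. A foliation on
$\del_iM$ transverse to $\Phi$ has a return map to one such circle, taken
in the direction of $\mu_i$. The choice of $\mu_i$ determines a lift
$f_i\colon\R\to\R$ of this map, and the \emph{slope} of the foliation is
the translation number of $f_i$.

Denote by
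\[
\Zg,\ \Zg^+,\ \Zg^-\subset\R^n
\]
the sets of boundary multislopes of, respectively, the foliations, the
positive contact structures and the negative contact structures on $M$
which are positively transverse to $\Phi$. We orient the $\mu_i$
according to the conventions of~\cite{MZ}. Then adding twisting to a
positive contact structure in a collar of $\del_iM$ lowers its $i$--th
slope, continuously and by any desired amount, while for a negative
structure it raises the slope. Thus, comparing multislopes coordinate by
coordinate,
\begin{equation}\label{e:mono}
\mathbf a\in\Zg^+,\ \mathbf s\leq\mathbf a\ \Longrightarrow\
\mathbf s\in\Zg^+,
\qquad
\mathbf b\in\Zg^-,\ \mathbf s\geq\mathbf b\ \Longrightarrow\
\mathbf s\in\Zg^-.
\end{equation}

\begin{thm}[Massoni--Zung, {\cite[Theorems~A, C and~E]{MZ}}]\label{t:mz}
Let $M$ and $\Phi$ be as above.
\begin{enumerate}
\item Let $\G$ be a foliation on $M$ with continuous tangent plane field,
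transverse to $\del M$, and having neither compact planar leaves nor
$T^2$--type planar minimal sets. Then $T\G$ can be $C^0$--approximated by
a positive (respectively negative) contact structure whose boundary
foliation has pointwise larger (respectively smaller) slope than a
foliation isotopic to $\G|_{\del M}$.
\item $\Zg=\Zg^+\cap\Zg^-$.
\item Every rational point in the interior of $\Zg$ is realized by a
foliation transverse to $\Phi$ which meets $\del M$ in circles.\qed
\end{enumerate}
\end{thm}

The minimal sets excluded in~(1) are modelled on an irrational linear
foliation of $T^2\x[0,1]$, and they involve an irrational boundary
slope. We shall apply~(1) only to foliations with no compact leaves and
with multislope zero.

\section{The proof of Theorem~\ref{t:main}}\label{s:main}

We begin by foliating the guts with control on the direction of the
holonomy. Let us say that a foliation on a sutured manifold $(E,\ga)$ is
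\emph{adapted} if it is tangent to $R(\ga)$ with the given
co--orientation, it restricts to a suspension on each suture, and each
of its leaves meets $\ga$. The construction in the next lemma is the one
used by Gabai to prove~\cite[Theorem~5.1]{Ga1}. We go through it in
order to read off the properties we need.

\begin{lem}\label{l:spiral}
Let $(E',\ga')$ be the result of decomposing $(E,\ga)$ along a recurrent
surface $T$. Then $R(\ga')$ has no closed components. If $(E',\ga')$ has
an adapted foliation, then $(E,\ga)$ has an adapted foliation with the
following property. Whenever $T$ meets a suture $\de\x[0,1]$ in a
nonempty family of arcs, all crossed positively by $\de$, the holonomy
$h$ around $\de$ satisfies
\[
h(t)<t\quad\text{for}\quad 0<t<1.
\]
\end{lem}

\begin{proof}
We think of the co--orientation of $T$ as pointing to the right. Let
$T_\pm\subset R_\pm(\ga')$ be the two copies of $T$. If $T$ meets a
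component $V$ of $R_+(\ga)$, then by recurrence each region of $V-T$ lies
immediately to the right of some component of $T\cap V$. There the
region is adjacent to $T_-$, hence to a suture. A component of
$R_+(\ga)$ missed by $T$ keeps its sutures. Finally, a component of $T_+$
which is not joined to $R_+(\ga)$ has nonempty boundary in
$R_-(\ga)\cup\ga$, and this boundary gives rise to sutures. So
$R_+(\ga')$ has no closed components, and by symmetry neither does
$R_-(\ga')$.

Now identify $T_+$ with $T_-$. We get a foliated copy $E_0$ of $E$, whose
boundary is a staircase along each component $V$ of $R_+(\ga)$ met by
$T$. The steps form the surface $V'$ obtained by cutting $V$ along $T$,
and they lie in leaves. The walls $(T\cap V)\x[0,1]$ are part of $\ga'$,
and they are transverse to the foliation. Crossing $T\cap V$ from left to
right one climbs a wall.

Take copies $V'_0,V'_1,\ldots$ of $V'$. For each component $c$ of
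$T\cap V$ and each $k\geq0$, glue the part of $V'_{k+1}$ lying to the
left of $c$ to the part of $V'_k$ lying to the right of $c$. Call the
resulting surface $\widetilde V$. By recurrence, starting anywhere in
$\widetilde V$ we can move to the left forever, visiting a copy of every
region of $V-T$. Hence each component of $\widetilde V$ is noncompact and
contains a copy of part of $\del V$. The copies of $T\cap V$ which remain
unglued in $V'_0$ correspond to the walls. By Lemma~\ref{l:bundle} we can
foliate $\widetilde V\x[0,1]$ so that over these copies the foliation
agrees with the one on the walls; over arcs there is no condition.
Attach $\widetilde V\x[0,1]$ to $E_0$ along the walls, identify
$V'_0\x\{0\}$ with $V'$, and identify $V'_{k+1}\x\{0\}$ with
$V'_k\x\{1\}$. The layers $V'_k\x[0,1]$ fill a half--open collar of $V$,
which we close up by adding $V$ as a leaf.

Do the same along $R_-(\ga)$, exchanging left with right and up with
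down. The result is a foliation on $E$ tangent to $R(\ga)$. Each suture
is built by stacking horizontally foliated rectangles and suspensions,
so the foliation restricts to a suspension on it. A leaf which enters
the layers covers a component of some $\widetilde V$, and so it meets
$\ga$. Any other interior leaf is a union of leaves of $E'$ which miss
the walls. These meet $\ga'$, so they meet $\ga$. Therefore the foliation
is adapted.

Suppose finally that $\de$ crosses $T$, and only positively. Then the
interior of $\de\x[0,1]$ is tiled by rectangles coming from $\ga'$ and
from the layers. Follow a leaf in the direction of $\de$. Each time it
passes an arc of $T$, it moves one step along the sequence
\[
\cdots\to\text{layer }1\to\text{layer }0\to\ga'\to
\text{layer }0\to\text{layer }1\to\cdots,
\]
where the layers on the left accumulate on $R_+(\ga)$ and those on the
right accumulate on $R_-(\ga)$. Hence every interior leaf of
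$\de\x[0,1]$ spirals from $\de\x\{1\}$ to $\de\x\{0\}$, that is,
$h(t)<t$.
\end{proof}

\begin{lem}\label{l:direction}
Let $(E,\ga)$ be a taut sutured manifold and $y\in H^1(E;\Z)$. Then
$(E,\ga)$ has an adapted foliation such that, for each suture
$\de\x[0,1]$ with $y(\de)\neq0$, the holonomy $h$ around $\de$ satisfies
\[
y(\de)\,(h(t)-t)<0\quad\text{for}\quad 0<t<1.
\]
\end{lem}

\begin{proof}
We may assume that $E$ is connected. The product foliation on a product
sutured manifold is adapted. Hence, by Theorem~\ref{t:gabai}(3) and
Lemma~\ref{l:spiral}, every taut sutured manifold has an adapted
foliation. This settles the case $y=0$.

If $y\neq0$, let $T$ be given by Theorem~\ref{t:gabai}(4), and discard its
closed components. This does not change $\del T$, and by
Theorem~\ref{t:gabai}(2) the decomposition is still taut. So the
decomposed manifold has an adapted foliation, and we apply
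Lemma~\ref{l:spiral} once more. Since $T$ is groomed, a suture with
$y(\de)>0$ crosses $T$, and only positively. The case $y(\de)<0$ follows
by reversing the orientation of $\de$.
\end{proof}

From now on $(\La,L)$ is as in Theorem~\ref{t:main}. We fix a core $C$
giving taut guts $(E,\ga)$, and we put $M=Y-\nu L$. We choose $\nu L$ so
that outside $C$ its boundary is made of orbit segments of $Z$. Let
$\lambda_i$ be a longitude of $K_i$, oriented like $K_i$, and let $\mu_i$
be a meridian, oriented as in Section~\ref{s:prelim}.

\begin{prop}\label{p:signs}
For each $\ep=(\ep_1,\ldots,\ep_n)\in\{\pm1\}^n$ there is a foliation
$\G_\ep$ on $M$, transverse to $\del M$ and without compact leaves, such
that the following holds. On $\del_iM$ the foliation is transverse to a
fibration by longitudes, its lifted return map $f_i$ has a fixed point,
and
\begin{equation}\label{e:sign}
\ep_i\,(f_i(x)-x)\geq0\quad\text{for every }x\in\R.
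\end{equation}
\end{prop}

\begin{proof}
Since $Y$ is a rational homology sphere, the meridians form a basis of
$H_1(M;\Q)$. So there is a class $u\in H^1(M;\Z)$ with
\[
\ep_i\,u(\mu_i)<0,\qquad i=1,\ldots,n.
\]
Foliate $E$ by applying Lemma~\ref{l:direction} to $y=u|_E$. This gives
suspensions on the annuli $\ga_C=\del B\x[0,1]$. Using
Lemma~\ref{l:bundle}, extend them to a foliation on $B\x[0,1]$, and only
then remove $\nu L$ from this product. Outside $C$ the new leaves and
those of $\La$ are disjoint graphs filling the flow boxes of $Z$.
Therefore all these leaves together form a foliation $\G_\ep$ on $M$.

The torus $\del_iM$ consists of finitely many meridional sutures and of a
part lying outside $C$. The second part is foliated by meridians, because
there the foliation extends across $K_i$. These include the meridians
lying in $\La$, so $f_i$ has a fixed point. The core of each meridional
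suture on $\del_iM$ is $\mu_i$. Since $L$ is positive, on each of these
sutures the direction from $R_-$ to $R_+$ is the direction of
$\lambda_i$. Thus Lemma~\ref{l:direction} gives
$\ep_i(f_i(x)-x)>0$ in the interior of every one of them,
proving~\eqref{e:sign}.

It remains to exclude compact leaves. A compact leaf in $\La\cap M$ would
be capped off by meridian disks to a closed leaf of $\La$. A leaf meeting
$B\x[0,1]$ covers a punctured component of $B$, so it is noncompact. Any
other leaf lies in $E-R(\ga)$ and misses $\ga_C$. Since the foliation on
$E$ is adapted, such a leaf meets the interior of a meridional suture,
and then one of its boundary components is a line.
\end{proof}

\begin{lem}\label{l:flow}
After an isotopy, $\G_\ep$ has a continuous tangent plane field and is
positively transverse to a smooth, volume preserving flow $\Phi$, whose
orbits in a collar of $\del M$ are longitudes.
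\end{lem}

\begin{proof}
A circle homeomorphism with a fixed point is determined up to conjugacy
by its fixed set and by the direction in which it moves each
complementary interval. Hence it is conjugate to the time--one map of a
smooth vector field. So we may assume that near $\del M$ the foliation is
the product of a smooth suspension with an interval. Every leaf, being
noncompact, meets a closed transversal. The isotopies of~\cite{Ca, CKR}
are constructed one flow box at a time, and are not needed near $\del M$,
where the foliation is smooth and transverse to the longitudes. Applying
them, we obtain a continuous tangent plane field and a smooth closed
transversal through every interior point, which we may take to miss
$\del M$.

Fix a volume form which is a product near $\del M$. The longitudinal
vector field, multiplied by a cut--off function of the collar coordinate,
is divergence free. Each interior closed transversal has a thin
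neighborhood supporting a divergence free vector field, nonzero along the
transversal and positively transverse to $\G_\ep$ wherever it is nonzero.
The sum of the first field and finitely many of the others is positively
transverse everywhere, and we let $\Phi$ be its flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\ep\in\{\pm1\}^n$, and let $\G_\ep$ and $\Phi$ be as above. The flow
$\Phi$ is nonwandering because it preserves volume. The foliation
$\G_\ep$ has no compact leaves, and its multislope is zero. Hence
Theorem~\ref{t:mz}(1) provides a positive contact structure $\xi_+$ and a
negative contact structure $\xi_-$, close enough to $T\G_\ep$ to be
positively transverse to $\Phi$. Let $\mathbf a\in\Zg^+$ and
$\mathbf b\in\Zg^-$ be their multislopes.

The boundary foliation of $\xi_+$ is pointwise steeper than a foliation
isotopic to $\G_\ep|_{\del M}$. Therefore its lifted return map $g_i$ on
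$\del_iM$ satisfies $g_i>f_i'$, where $f_i'$ is an orientation preserving
conjugate of $f_i$. At a fixed point $x$ of $f_i'$ we have $g_i(x)>x$, so
$a_i\geq0$. If $\ep_i=+1$, then~\eqref{e:sign} gives
\[
g_i(x)>f_i'(x)\geq x\quad\text{for every }x\in\R.
\]
Since $g_i(x)-x$ is continuous and periodic, in this case $a_i>0$. In the
same way $b_i\leq0$ for every $i$, and $b_i<0$ if $\ep_i=-1$.

By~\eqref{e:mono} and Theorem~\ref{t:mz}(2), the set $\Zg$ contains the
box $\prod_i[b_i,a_i]$. So for some $\eta_\ep>0$ the interior of $\Zg$
contains
\[
\{\mathbf s\in\R^n\mid 0<\ep_is_i<\eta_\ep,\ i=1,\ldots,n\}.
\]
By Theorem~\ref{t:mz}(3) each rational point $\mathbf s$ of this set is
realized by a foliation meeting $\del M$ in circles. This foliation is
taut, being transverse to a nonwandering flow. Capping off the circles
with meridian disks we obtain a taut foliation on the Dehn filling of $M$
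along $\mathbf s$.

Up to a sign which depends only on the orientation conventions, the slope
$s_i$ corresponds to the surgery coefficient $1/s_i$. Letting $\ep$ vary
over $\{\pm1\}^n$, we conclude that every surgery with
$|r_i|>1/\min_\ep\eta_\ep$ for all $i$ carries a taut foliation.
\end{proof}

\section{The proof of Theorem~\ref{t:sub}}\label{s:sub}

We need to know that drilling positive arcs out of a taut sutured
manifold preserves tautness, even after a connected sum.

\begin{lem}\label{l:drill}
Let $(C_0,\ga_C)$ be a taut sutured manifold, let $Y_1$ be a rational
homology 3--sphere, and suppose that $C=C_0\#Y_1$ is embedded in a
rational homology 3--sphere $Y$. Let $L\subset Y$ be an oriented link
meeting $C$ in arcs which run from $R_-(\ga_C)$ to $R_+(\ga_C)$. Let
$(E,\ga)$ be $C-\nu L$, with the sutures $\ga_C$ and the meridional ones.
If $E$ is irreducible, then $(E,\ga)$ is taut. If $Y_1=S^3$, then $E$ is
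irreducible.
\end{lem}

\begin{proof}
Working one component at a time, we may assume that $C_0$ is connected.
If $Y_1=S^3$, a sphere in $E$ bounds a ball in $C$. This ball misses the
arcs, since they end on $\del C$. This proves the last assertion.

For the main one we use the fact that a closed, oriented surface in $Y$
has zero intersection number with $L$. Hence
\begin{equation}\label{e:closed}
\text{a closed surface which meets $L$ with a constant sign is disjoint
from $L$.}
\end{equation}

Let $\Delta\subset E$ be a disk with boundary in $R(\ga)$. Collapsing the
summand $Y_1$ we see that $\del\Delta$ is null--homotopic in $C_0$. As
$R(\ga_C)$ is incompressible in $C_0$, the curve $\del\Delta$ bounds a
disk $\Delta'\subset R(\ga_C)$. By~\eqref{e:closed} the sphere
$\Delta\cup\Delta'$ misses $L$, so $\Delta'\subset R(\ga)$. Thus $R(\ga)$
is incompressible. If $R(\ga)$ has a disk component, it follows that $E$
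is a ball with one suture, and we are done. So we assume that it has
none.

Suppose that $S\subset E$ represents the class of $R_+(\ga)$ in
$H_2(E,\ga)$ and has smaller complexity. After capping off inessential
boundary circles and discarding spheres, $S$ has no sphere components,
and by incompressibility it has no disk components. Joining adjacent,
oppositely oriented boundary circles by annuli, we arrange that $\del S$
consists of one core circle of each suture. None of these steps increases
$\chi_-$, so
\[
\chi(S)>\chi(R_+(\ga)).
\]
Cap off the meridional boundary circles of $S$ with meridian disks. The
resulting surface $\widehat S\subset C$ is homologous to $R_+(\ga_C)$, it
meets $L$ only positively, and
\[
\chi(\widehat S)>\chi(R_+(\ga_C)).
\]
By~\eqref{e:closed}, $\widehat S$ has no sphere components.

If $C_0$ is a ball with one suture, then $\widehat S$ has a single
boundary circle, and so $\chi(\widehat S)\leq1=\chi(R_+(\ga_C))$, a
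contradiction. Otherwise no suture of the taut manifold $C_0$ is
null--homotopic. Then neither $\widehat S$ nor $R_+(\ga_C)$ has disk
components, and $\chi_-(\widehat S)<\chi_-(R_+(\ga_C))$. Surger
$\widehat S$ along the connected sum sphere, and discard the closed
components lying in the summand $Y_1$. This does not increase $\chi_-$,
and it yields a surface in $C_0$ homologous to $R_+(\ga_C)$. We have
contradicted the tautness of $C_0$. The argument for $R_-(\ga)$ is the
same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
We treat the two parts together, putting $Y=Y_0\#Y_1$, with $Y_1=S^3$ in
part~(1). The lamination $\La$ has no closed leaves, because $\F$ has
none. The group $\pi_1(Y_0)$ is infinite and has finite abelianization,
so it is not abelian. It is a quotient of the fundamental group of the
exterior $M$ of $L$. Hence $M$ is neither $S^1\x D^2$ nor $T^2\x[0,1]$,
and by Theorem~\ref{t:main} it suffices to show that $(\La,L)$ is taut.

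Near $\La$ the link $L$ is transverse to $\F$. So we can construct a core
using a vector field $Z$ transverse to $\F$, and a neighborhood of $\La$
which misses the ball used to form the connected sum. The core is then of
the form $C=C_0\#Y_1$, where $C_0\subset Y_0$ and $\F$ is transverse to
the intervals in the sutures $\ga_C$.

Through a given leaf of $\F|_{C_0}$ there is a closed transversal to $\F$.
If it does not stay in $C_0$, follow it forwards and backwards until it
reaches $\del C_0$. If it does so at a suture, continue along $Z$, just
inside $C_0$, until reaching $R(\ga_C)$. This gives a transverse arc with
endpoints in $R(\ga_C)$. By Theorem~\ref{t:gabai}(1), $(C_0,\ga_C)$ is
taut. In case~(1) we now conclude by Lemma~\ref{l:drill}.

In case~(2) we must also check that the guts $E$ is irreducible. A sphere
in the interior of $E$ bounds a ball $D\subset M$. If $D$ were not
contained in $E$, it would meet $\La$. Since $\del D$ misses $\La$, the
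ball would contain a whole leaf. Collapse the summand $Y_1$, and lift the
resulting map $D\to Y_0$ to the universal cover. We would get a
relatively compact lift of a leaf of $\F$, while such lifts are properly
embedded planes. So $E$ is irreducible, and Lemma~\ref{l:drill} applies
again.
\end{proof}

\section{String links and satellites}\label{s:ops}

\sh{The two operations}

In the proof below we \emph{split} a leaf $\ell$ of $\La$. By this we
mean that we replace $\ell$ with a few parallel copies, so as to create a
complementary region $\ell\x[0,1]$ disjoint from the core $C$, which $L$
crosses in vertical arcs. Since $\ell$ is noncompact, $C$ is still a core
after the splitting.

\begin{proof}[Proof of Theorem~\ref{t:ops}]
Let $C$ be a core giving taut guts $E$. Suppose first that $L'$ is
obtained by tying in a string link along a disk $D$ in a leaf $\ell$. Let
$\La'$ be the result of splitting $\ell$, and perform the operation in the
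box $D\x[0,1]\subset\ell\x[0,1]$. Then $L'$ is positive for $\La'$. The
surface $\ell-\operatorname{int}D$ is connected and noncompact, so
$C\sqcup(D\x[0,1])$ is a core for $(\La',L')$. The corresponding guts is
the disjoint union of $E$ and the exterior of the string link. The latter
is taut by Lemma~\ref{l:drill}, applied to the ball $D\x[0,1]$.

Now suppose that a component $K$ is replaced with a link $P$ in a solid
torus neighborhood $U=S^1\x D^2$ of $K$. No component of $P$ lies in a
ball in $U$, so $X=U-\nu P$ is irreducible. Represent the class of the
punctured meridian disk in $H_2(X,\del X)$ by an incompressible, norm
minimizing surface $S$ whose boundary is coherently oriented on each
torus. Then $\del S$ consists of one meridian of $U$ and, for each
component of $P$, of as many meridians as its winding number. Closed
surfaces in $X$ separate, so we may discard the closed components of $S$.
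Let $\widehat S\subset U$ be the result of capping off $S$ along $P$. This
surface meets every component of $P$, and only positively, so
by~\eqref{e:closed} it is connected. Cutting $X$ along $S$ gives a taut
sutured manifold $X_S$~\cite[Lemma~3.6]{Ga1}.

Split a leaf of $\La$ which meets $K$. We may take $U$ so thin that $\La$
meets it in disks $\{\theta\}\x D^2$ and $C$ meets it in tubes
$J_k\x D^2$. Let $J\subset S^1$ be an interval such that $J\x D^2$ crosses
the new product region once. Write
\[
U=\bigl((S^1-\operatorname{int}J)\x\widehat S\bigr)\cup C_U,
\]
where the first piece is a product neighborhood of $\widehat S$ in which
$P$ is vertical, and the notation agrees with the old one along $\del U$.
For each $\theta\notin\operatorname{int}J$ replace the disk
$\{\theta\}\x D^2$ with $\{\theta\}\x\widehat S$. This turns $\La$ into a
lamination $\La'$ without closed leaves, for which $L'$ is positive. The
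product regions remain products over noncompact surfaces, apart from the
piece $C_U$. So a core for $(\La',L')$ is the disjoint union of $C_U$ and
of $C$ with each tube $J_k\x D^2$ replaced by $J_k\x\widehat S$.

The corresponding guts is the disjoint union of $X_S$ and a manifold
$E^*$, obtained from $E$ by attaching the products $J_k\x S$ along
meridional sutures. Decomposing $E^*$ along the attaching annuli we get
back $E$ and the products. Hence $E^*$ is taut by
Theorem~\ref{t:gabai}(2), and the pair $(\La',L')$ is taut.
\end{proof}

\begin{rem}
If $\widehat S$ is not a disk, then it is compressible in $U$, and $\La'$
is not essential in $Y$. So for satellites we need
Theorem~\ref{t:main} as stated, and Theorem~\ref{t:sub} would not do.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{c:seifert}]
By~\cite[Theorem~1.1]{LS}, $Y$ has a foliation transverse to the Seifert
fibration, and this foliation is taut. Blow up countably many leaves whose
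union is dense, keeping the foliation transverse to the fibers. The
complement of the interiors of the inserted products is a nowhere dense
sublamination $\La$, and every union of coherently oriented fibers is
positive for $\La$. By the proof of Theorem~\ref{t:sub} the resulting pair
is taut, and by Theorem~\ref{t:ops} so is a pair $(\La',L)$. Since
$\pi_1(Y)$ is not abelian, Theorem~\ref{t:main} and
Corollary~\ref{c:tight} apply.
\end{proof}

\sh{Comparison with transverse links}

We close by showing that the links considered here cannot in general be
made transverse, even if one is allowed to change the foliation.

\begin{prop}\label{p:nontransverse}
Let $L_0$ be transverse to a taut foliation $\F$ on a rational homology
3--sphere $Y$. Let $L$ be obtained from $L_0$ by tying in a string link,
one strand of which is a knotted arc in the box. Then all large surgeries
along $L$ carry taut foliations, but $L$ is not isotopic to a link
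transverse to any taut foliation on $Y$.
\end{prop}

\begin{proof}
After blowing up leaves of $\F$ the box lies in a complementary region of
a sublamination for which $L$ is positive. So the first assertion follows
from Theorem~\ref{t:sub}.

Let $K$ be the component of $L$ containing the knotted strand, and let
$\widetilde K$ be a component of its preimage in the universal cover
$\widetilde Y$. Leaves separate $\widetilde Y$, and $\widetilde K$ crosses
the leaves of the sublamination only positively. Hence $\widetilde K$ is a
properly embedded line, and it meets each lift of the box in at most one
strand. Some lift of the box is therefore a ball meeting $\widetilde K$ in
a single knotted arc. By van Kampen's theorem
$\pi_1(\widetilde Y-\widetilde K)$ contains the group of a nontrivial
knot, so it is not abelian.

Suppose, on the other hand, that $K$ is transverse to a taut foliation.
The union $W$ of the lifted leaves meeting $\widetilde K$ is foliated by
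planes, each meeting $\widetilde K$ once. By~\cite{Pa} the pair
$(W,\widetilde K)$ is homeomorphic to $(\R^2\x\R,\{0\}\x\R)$. Each
component of $\widetilde Y-W$ is simply connected, and is attached to $W$
along a plane. Hence $\pi_1(\widetilde Y-\widetilde K)\cong\Z$, a
contradiction.
\end{proof}

\end{document}
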